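\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Local limit theorems and strong dynamical scaling for the
  discrete Smoluchowski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the discrete coagulation equation for kernels which are not
  explicitly solvable. For any positive kernel whose logarithm is
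  Lipschitz in the logarithms of the sizes, we show that weak
  convergence of the rescaled mass distribution implies convergence in
  $L^1$. For the usual kernels of degree $\lambda<1$, among them the
  Brownian, free molecular, sum and product kernels, and for
  exponentially decaying initial data, it implies uniform convergence
  away from the origin. For these kernels we also prove, with no
  assumption of convergence, that the rescaled concentrations become
  equicontinuous, and that every size of order $t^{1/(1-\lambda)}$ has
  a concentration of exact order $t^{-2/(1-\lambda)}$. The pointwise
  scaling hypothesis follows for kernels close to a constant. The
  proofs combine a coupling of tagged particles, a commutator estimate
  and an induction on scales.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The discrete coagulation equation}

Smoluchowski's equation describes a large population of clusters which
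grow by merging in pairs; surveys can be found in \cite{A99,L03}. We
work with its original, discrete form. The unknown $c_j(t)\geq0$ is
the concentration at time $t$ of clusters made of
$j\in\NN=\{1,2,\dots\}$ units, and
\begin{equation}
  \label{eq:smol}
  \dot c_j=\frac12\sum_{i=1}^{j-1}K(i,j-i)\,c_ic_{j-i}
  -c_j\sum_{i\geq1}K(i,j)\,c_i .
\end{equation}
We only deal with solutions which conserve their \emph{mass}
$\sum_j jc_j$, and we normalize it to $1$. Then $p_j(t):=jc_j(t)$ is a
probability distribution. We always take the initial condition to be
\emph{aperiodic}:
\begin{equation}
  \label{eq:aperiodic}
  \gcd\{j: c_j(0)>0\}=1.
\end{equation}
This can be arranged by a change of the unit of size.

The \emph{kernel} $K$ is symmetric and strictly positive, and
throughout the paper it satisfies, for some $L>0$,
\begin{equation}
  \label{eq:H1}
  \abs{\log K(i,j)-\log K(i,l)}\leq L\abs{\log j-\log l}
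  \quad\text{ for } i,j,l\in\NN.
\end{equation}
For some results we also require that
\begin{equation}
  \label{eq:H2}
  \begin{gathered}
    C^{-1}i^\mu j^\nu\leq K(i,j)\leq C\,i^\mu j^\nu
    \quad\text{ for } i\leq j,
    \\
    \mu<1,\qquad \nu<1,\qquad \lambda:=\mu+\nu<1 .
  \end{gathered}
\end{equation}
Both conditions hold for $i^\mu j^\nu+i^\nu j^\mu$ with $\mu\leq\nu<1$
and $\lambda<1$, for the Brownian kernel
$(i^{1/3}+j^{1/3})(i^{-1/3}+j^{-1/3})$, and for the free molecular
kernel $(i^{1/3}+j^{1/3})^2(i^{-1}+j^{-1})^{1/2}$. The signs $\mu>0$,
$\mu=0$ and $\mu<0$ correspond to the three classes of van Dongen and
Ernst \cite{DE85}.

The \emph{dynamical scaling hypothesis} \cite{FW66,DE85} says that for
a homogeneous kernel there are a size $s(t)\to\infty$ and a profile
$\Phi$ such that
\begin{equation}
  \label{eq:strong}
  c_j(t)\sim s(t)^{-2}\,\Phi\big(j/s(t)\big)
  \quad\text{ as } t\to\infty,\text{ for $j$ of order $s(t)$.}
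\end{equation}
A less demanding version, which we call \emph{weak scaling}, asks for
a probability measure $\pi$ on $(0,\infty)$ such that
\begin{equation}
  \label{eq:weak}
  \sum_j\varphi\big(j/s(t)\big)\,p_j(t)\to\int\varphi\,d\pi
  \quad\text{ for all bounded continuous }\varphi .
\end{equation}
The two are related as the local and the integral central limit
theorems are. Statement \eqref{eq:weak} only concerns averages over a
number of sizes of order $s(t)$, and it leaves room for oscillations
of $c_j$ on all the scales between $1$ and $s(t)$. Leyvraz \cite{L03}
argues that \eqref{eq:weak} is the appropriate form of the hypothesis,
and uses exactly solved models to warn against stronger ones. The
question we answer here is whether \eqref{eq:weak} implies
\eqref{eq:strong} for a general kernel.

\subsection{Statement of the main results}

Local results of the type \eqref{eq:strong} have so far come from
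explicit solutions:
\begin{enumerate}
\item For the constant kernel they were obtained by Kreer and Penrose
  \cite{KP94} and da Costa \cite{dC96}.
\item For the three solvable kernels $2$, $i+j$ and $ij$, Menon and
  Pego proved weak convergence in \cite{MP04} and upgraded it to
  uniform convergence in \cite{MP05}. They use Fourier inversion and a
  closed equation for the Laplace transform, which other kernels do
  not have.
\item For general kernels the theory concerns the continuous
  equation. Self-similar profiles exist \cite{FL05,EM06}, and for
  kernels $x^\mu y^\nu+x^\nu y^\mu$ they are smooth \cite{CM11}.
  Ca\~nizo and Throm \cite{CT21} proved convergence to the profile for
  kernels close to a constant, when the initial condition has a
  density.
\end{enumerate}
Outside the exactly solved models we know of no local limit theorem
for \eqref{eq:smol}, and of no bound giving the true order of $c_j(t)$
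for $j$ of order $s(t)$.

We say that $s(t)\to\infty$ is a \emph{typical size} of a solution if
\begin{equation}
  \label{eq:typical}
  \lim_{R\to\infty}\limsup_{t\to\infty}
  \sum_{j\notin[s(t)/R,\,Rs(t)]}p_j(t)=0.
\end{equation}
This is implied by \eqref{eq:weak}, and any two typical sizes are
comparable for large $t$. Our first theorem says that all oscillations
below the typical size die out. It needs neither homogeneity nor a
growth condition.

\begin{thm}
  \label{thm:L1}
  Assume \eqref{eq:aperiodic} and \eqref{eq:H1}. If a solution has a
  typical size $s(t)$, then
  \begin{equation}
    \label{eq:L1}
    \lim_{\delta\to0}\limsup_{t\to\infty}
    \max_{0\leq z\leq\delta s(t)}\sum_j\abs{p_{j+z}(t)-p_j(t)}=0 .
  \end{equation}
  If \eqref{eq:H2} also holds, then $t^{1/(1-\lambda)}$ is a typical
  size of every solution.
\end{thm}

To state the pointwise results we write
\begin{equation}
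  \label{eq:def-f}
  f(t,x):=s(t)^2\,c_{\lceil xs(t)\rceil}(t)\quad\text{ for } x>0,
\end{equation}
and we assume that
\begin{equation}
  \label{eq:exp}
  \sum_j e^{aj}c_j(0)<\infty\quad\text{ for some } a>0 ,
\end{equation}
as is the case when only monomers are present initially.

\begin{thm}
  \label{thm:pointwise}
  Assume \eqref{eq:aperiodic}--\eqref{eq:H2} and \eqref{eq:exp}, and
  take $s(t)=t^{1/(1-\lambda)}$. For each $x_0\in(0,1)$ there are
  $b,C>0$ such that, for all large $t$,
  \begin{gather}
    \label{eq:upper}
    f(t,x)\leq Ce^{-bx}\quad\text{ for } x\geq x_0,
    \\
    \label{eq:lower}
    f(t,x)\geq b\quad\text{ for } x_0\leq x\leq1/x_0 .
  \end{gather}
  In addition,
  \begin{equation}
    \label{eq:equi}
    \lim_{\delta\to0}\limsup_{t\to\infty}
    \sup_{x,y\geq x_0,\ \abs{x-y}\leq\delta}\abs{f(t,x)-f(t,y)}=0.
  \end{equation}
\end{thm}

Neither theorem assumes that the rescaled solution converges. When it
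does, they show that the weak and strong forms of the scaling
hypothesis are equivalent:

\begin{thm}
  \label{thm:weak-strong}
  Assume \eqref{eq:aperiodic} and \eqref{eq:H1}, and that
  \eqref{eq:weak} holds for some $s(t)\to\infty$. Then $\pi$ has a
  density $x\Phi(x)$, and
  \begin{equation}
    \label{eq:L1-conv}
    \int_0^\infty\abs{s(t)\,p_{\lceil xs(t)\rceil}(t)-x\Phi(x)}dx\to0 .
  \end{equation}
  If \eqref{eq:H2} and \eqref{eq:exp} also hold, then $\Phi$ is
  continuous and strictly positive on $(0,\infty)$, and for each
  $x_0>0$
  \begin{equation}
    \label{eq:unif-conv}
    \sup_{j\geq x_0s(t)}\abs{s(t)^2c_j(t)-\Phi\big(j/s(t)\big)}\to0 .
  \end{equation}
  In particular, \eqref{eq:strong} holds uniformly for $j/s(t)$ in
  compact subsets of $(0,\infty)$.
\end{thm}

Theorem \ref{thm:pointwise} also allows us to transfer results proved
for densities to the discrete equation. In this way we obtain
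\eqref{eq:strong} for a family of kernels which are not solvable:

\begin{cor}
  \label{cor:perturbation}
  Let $K=2+\epsilon V$, where $V:(0,\infty)^2\to[0,1]$ is symmetric
  and homogeneous of degree $0$, and $u\mapsto V(e^u,1)$ is Lipschitz.
  If $\epsilon>0$ is small enough, then \eqref{eq:unif-conv} holds for
  every solution satisfying \eqref{eq:aperiodic} and \eqref{eq:exp},
  with $s(t)=t$ and $\Phi$ the self-similar profile of unit mass.
\end{cor}

\begin{rem}
  We do not prove \eqref{eq:weak} for general kernels, and we do not
  treat gelation. For the solvable kernels, the uniform convergence in
  \cite{MP05} requires less decay than \eqref{eq:exp} and reaches
  $x=0$ with a weight.
\end{rem}

\subsection{Tools and strategy of the proof}

Once the concentrations are regarded as given coefficients, $p$ solves
a linear triangular system. It is the law of the size of the cluster
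which contains a tagged unit \cite{DFT02}. The main obstacle is that
the jump rates of this process depend on its position, and that small
jumps may be very frequent. Convolution, which is the natural way to
measure oscillations, does not commute with the evolution. We show
that the total error committed at scale $n$, over all later times, is
small once most of the mass lies far above $n$. This rests on an exact
moment identity (lemma \ref{lem:budget}) and on a commutator estimate
like that of DiPerna and Lions \cite{DL89}.

We use this fact twice. First, two tagged particles can be kept at a
distance of order $n$ forever, with a probability which does not
depend on $n$. Thus $p$ has a Bernoulli part at every scale; the
extraction of Bernoulli parts is a known way to local limit theorems
\cite{DM95}. Second, since clusters keep absorbing partners of typical
size, $p$ is eventually as smooth as $p*p$. Together these two
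properties remove the oscillations in any bounded range of scales. An
induction, in which passing from $p$ to $p*p$ squares the error, then
removes them on all scales at once.

The pointwise bounds come from maximum principles, as in \cite{GPV09}
for the Boltzmann equation. We keep together the gain and the loss
caused by small partners, and treat them as an operator of order less
than one. This device was used by Ca\~nizo and Mischler \cite{CM11}
for self-similar profiles. A further difficulty is that theorem
\ref{thm:L1} says little about sizes $j\ll s(t)$, which carry little
mass but feed the larger ones. We handle it by a truncation of De
Giorgi type. The part of $c$ above a barrier can only grow by merging
with itself, so it falls behind the typical size.

\subsection{Plan of the paper}

Section \ref{sec:prelim} introduces the tagged particle. The coupling
is constructed in section \ref{sec:gaps}, and \eqref{eq:L1} is proved
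in section \ref{sec:L1}. Theorem \ref{thm:pointwise} is proved in
sections \ref{sec:upper} and \ref{sec:equi}. Theorem
\ref{thm:weak-strong} and corollary \ref{cor:perturbation} follow in
section \ref{sec:strong}. An appendix (section \ref{sec:appendix})
contains the moment estimates which hold under \eqref{eq:H2},
including the last assertion of theorem \ref{thm:L1}.

\section{Preliminaries: the tagged particle}
\label{sec:prelim}

\begin{dfn}[Solution]
  A \emph{solution} is a family of nonnegative continuous functions
  $c_j$ on $[0,\infty)$ such that $\sum_iK(i,j)c_i$ is locally
  integrable for each $j$, equation \eqref{eq:smol} holds in
  integrated form, and $\sum_jjc_j(t)=1$ for all $t$.
\end{dfn}

Solutions exist for all initial data of unit mass when
$K(i,j)\leq C(i+j)$ \cite{BC90}, and hence under \eqref{eq:H2}. By
Scheff\'e's lemma, $t\mapsto p(t)$ is continuous in $\ell^1$.

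Sequences are extended by $0$ to $\ZZ$, and $\norm{\cdot}$ is the
$\ell^1$ norm. We write $(\tau_zg)_j=g_{j-z}$, we denote by $\delta_z$
the unit mass at $z$, and we let $U_n$ be the uniform probability on
$\{0,\dots,n-1\}$. Note that
\begin{equation}
  \label{eq:Un}
  \norm{\tau_zU_n-U_n}\leq2\abs{z}/n .
\end{equation}
The letters $C$ and $b$ stand for large and small positive constants,
which may depend on the solution and change from line to line.

Multiplying \eqref{eq:smol} by $j$ gives $\dot p=\cA p$, where
\begin{equation*}
  \cA g:=\sum_{i\geq1}c_i(t)\,(\tau_i-1)\big(K(i,\cdot)g\big).
\end{equation*}
This is the forward equation of the minimal Markov process $X_t$ which
starts with law $p(0)$ and jumps from $j$ to $j+i$ at rate
$K(i,j)c_i(t)$. The system is triangular, so its solution is unique.
Hence $\PP(X_t=j)=p_j(t)$, and $X$ does not explode.

\begin{lem}
  \label{lem:budget}
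  Set $m(t,n):=\EE(1\wedge n/X_t)$. For $t_0\geq0$ and real $n>0$,
  \begin{equation*}
    \int_{t_0}^\infty\sum_{j\geq n}\sum_{i\geq1}
    (i\wedge n)\,K(i,j)\,c_ic_j\,dt\leq2m(t_0,n).
  \end{equation*}
\end{lem}

\begin{proof}
  The expected sum of the decrements of $1\wedge n/X_t$ after time
  $t_0$ is at most $m(t_0,n)$. Writing it in terms of the jump rates
  and symmetrizing, it equals
  \begin{equation*}
    \frac12\int_{t_0}^\infty\sum_{i,j}K(i,j)\,c_ic_j
    \big(i\wedge n+j\wedge n-(i+j)\wedge n\big)\,dt .
  \end{equation*}
  The bracket is nonnegative, and equals $i\wedge n$ when $j\geq n$.
\end{proof}

Until the end of section \ref{sec:L1} we assume that the solution has
a typical size, and we choose a convenient one. Put
$\varphi_k(x):=k/(k+x)$, and define $s(t)\geq1$ by
$\EE\varphi_{s(t)}(X_t)=1/2$. By \eqref{eq:typical} this function is
comparable to the given typical size for large $t$, so it is enough to
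prove \eqref{eq:L1} for it. It is continuous and strictly increasing,
and we call $T$ its inverse. By \eqref{eq:typical} and the continuity
of $p$,
\begin{equation}
  \label{eq:omega}
  \omega(x):=\sup_{t\geq0}\Big(\PP\big(X_t\notin[xs(t),s(t)/x]\big)
  +m\big(t,xs(t)\big)\Big)\to0\quad\text{ as } x\to0 .
\end{equation}
Let $\kappa(k):=K(\lceil k\rceil,\lceil k\rceil)/k$ for $k\geq1$.
Condition \eqref{eq:H1} gives
\begin{equation}
  \label{eq:kappa}
  b_R\,\kappa(k)\,p_i\leq K(i,j)\,c_i\leq C_R\,\kappa(k)\,p_i
  \quad\text{ for } i,j\in[k/R,Rk].
\end{equation}
The next lemma says that the typical size cannot grow unless typical
clusters merge with each other.

\begin{lem}
  \label{lem:clock}
  For each $\Lambda>1$ there is $b>0$ such that
  $\kappa(k)\big(T(\Lambda k)-T(k)\big)\geq b$ for all $k\geq s(0)$.
\end{lem}

\begin{proof}
  Let $t_0=T(k)$, $t_1=T(\Lambda k)$ and
  $\Delta:=\varphi_k(X_{t_0})-\varphi_k(X_{t_1})\in[0,1]$. Then
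  \begin{equation}
    \label{eq:Delta}
    3\eta\leq\EE\Delta=\EE(\varphi_{\Lambda k}-\varphi_k)(X_{t_1})
    \leq\Lambda-1,
  \end{equation}
  where $\eta>0$ is independent of $k$ by \eqref{eq:omega}. Take $R$,
  also independent of $k$, such that $k/R\leq X_{t_0}\leq X_{t_1}\leq
  Rk$ with probability at least $1-\eta$. Since
  $\Delta\leq(X_{t_1}-X_{t_0})/k$,
  \begin{equation*}
    2\eta\leq\int_{t_0}^{t_1}\sum_{k/R\leq j\leq Rk}\ \sum_{i\leq Rk}
    \frac ik\,K(i,j)\,c_i\,p_j\,dt .
  \end{equation*}
  For $\theta\leq1/R$, lemma \ref{lem:budget} bounds the terms with
  $i\leq\theta k$ by $2R\omega(\theta)$. We fix $\theta$ so that this
  is at most $\eta$. By \eqref{eq:kappa}, the other terms are at most
  $C\kappa(k)(t_1-t_0)$.
\end{proof}

\section{A coupling at every scale}
\label{sec:gaps}

We begin by checking that $p(t)$ is not concentrated near one point.

\begin{lem}
  \label{lem:spread}
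  There are $R_0\geq1$ and $\eta_0>0$ with the following property. If
  $s=s(t)\geq2s(0)$ and $X,X'$ are independent with law $p(t)$, then
  \begin{equation*}
    \PP\big(X\geq s/R_0,\ \ s/R_0\leq X'-X\leq R_0s\big)\geq\eta_0 .
  \end{equation*}
\end{lem}

\begin{proof}
  Fix $R\geq1$ with $\omega(1/R)<1/2$. For $\Lambda\in(1,2]$ set
  $k=s/\Lambda$, $t_0=T(k)$ and $d=k/R$. Let $a\in[k/R,Rk]$ be a
  median of $X_{t_0}$. On the event $\{X_{t_0}\leq a,\ X_t>a+d/2\}$
  the variable $\Delta$ in \eqref{eq:Delta} is bounded below by a
  positive constant which depends only on $R$. We can therefore fix
  $\Lambda$ so close to $1$ that this event has probability at most
  $1/4$. Then $\PP(X_t\leq a+d/2)\geq1/4$.

  Let $P:=\PP(X_t\geq a+d)$. At all times in $[t_0,t]$ the interval
  $[a,a+d)$ has mass at least $1/2-P$, and $[d,2Rk]$ has mass at least
  $1/2$. By \eqref{eq:kappa}, a particle in the first interval makes a
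  jump of size at least $d$ at rate at least $b\kappa(k)$. So
  $P\geq b\kappa(k)(t-t_0)(1/2-P)$, and lemma \ref{lem:clock} bounds
  $P$ below. By \eqref{eq:omega}, for large $R_0$ both
  $[s/R_0,a+d/2]$ and $[a+d,R_0s]$ have a mass bounded below at time
  $t$. Their distance is at least $s/(4R)$, and the lemma follows.
\end{proof}

Given a pair $(X_{t_0},X'_{t_0})$ with both marginals equal to
$p(t_0)$, we continue it as follows. We first run $X$. When $X$ jumps
from $j$ to $j+i$ and $X'$ is at $j'$, the process $X'$ also jumps by
$i$ with probability $1\wedge K(i,j')/K(i,j)$. Besides, $X'$ jumps
alone by $i$ at rate $(K(i,j')-K(i,j))_+c_i$. The total rate at which
$X'$ jumps by $i$ is $K(i,j')c_i$, so $X'_t$ has law $p(t)$. We write
$Z_t:=X'_t-X_t$ and
\begin{equation*}
  \cI_n:=\sum_{t>t_0}\frac{(X_t-X_{t-})\wedge n}{X_{t-}}
  +\int_{t_0}^\infty\sum_i\frac{i\wedge n}{X_t}\,K(i,X_t)\,c_i\,dt .
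\end{equation*}
The second term is the compensator of the first, and lemma
\ref{lem:budget} gives
\begin{equation}
  \label{eq:EI}
  \EE\big(\cI_n\,\mathbf 1_{X_{t_0}\geq n}\big)\leq4m(t_0,n).
\end{equation}

\begin{lem}
  \label{lem:coupling}
  Let $n,d,D,M>0$ and $C_M:=2Le^{2LM}$. On the event
  $\{d\leq Z_{t_0}\leq D\leq MX_{t_0}\}$,
  \begin{equation*}
    \PP\Big(\sup_{t\geq t_0}\abs{Z_t-Z_{t_0}}<d\ \Big|\ X,\,X'_{t_0}\Big)
    \geq e^{-C_MD\,\cI_n/n}-e^{-d/n}.
  \end{equation*}
\end{lem}

\begin{proof}
  We condition on the whole path of $X$ and on $X'_{t_0}$. While
  $0\leq j'-j\leq2D$ we have
  \begin{equation*}
    \abs{\log K(i,j')-\log K(i,j)}\leq\rho_j:=2LD/j\leq2LM .
  \end{equation*}
  Consider the following Poisson family of labelled marks. At each
  jump of $X$ from $j$ to $j+i$ we place a Poisson number, of mean
  $\rho_j$, of marks with label $i$. While $X=j$ we also place marks
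  with label $i$ at rate $(e^{\rho_j}-1)K(i,j)c_i$.

  Until $Z$ leaves $[0,2D]$, the probability that $X'$ misses a jump
  of $X$ is at most $1-e^{-\rho_j}$, and the rate at which it jumps
  alone is at most the rate of the marks. So the jumps made by only
  one particle can be obtained by thinning the marks, and each of them
  changes $Z$ by plus or minus the label. Let $\Sigma$ be the sum of
  all the labels. If $\Sigma<d$, then $Z$ never leaves $[0,2D]$ and
  $\sup_t\abs{Z_t-Z_{t_0}}<d$.

  We have $1-e^{-i/n}\leq(i\wedge n)/n$ and
  $\rho_j\leq e^{\rho_j}-1\leq C_MD/j$. The formula for the Laplace
  transform of a Poisson sum then gives
  \begin{equation*}
    e^{-C_MD\,\cI_n/n}\leq\EE e^{-\Sigma/n}\leq\PP(\Sigma<d)+e^{-d/n}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{prp}
  \label{prp:bernoulli}
  Let $B_z:=\frac12(\delta_0+\delta_z)$. There is $\eta\in(0,1)$ such
  that for all $t\geq1$, all real $\zeta\in[1,s(t)]$ and all
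  $g\in\ell^1(\ZZ)$,
  \begin{equation}
    \label{eq:bernoulli}
    \norm{g*p(t)}\leq(1-\eta)\norm{g}
    +\eta\max_{z\in\NN\cap[\eta\zeta,\zeta]}\norm{g*B_z}.
  \end{equation}
\end{prp}

\begin{proof}
  For any coupling as above, $p(t)=\EE(\tau_{X_t}B_{Z_t})$. Hence
  $\norm{g*p(t)}\leq\EE\norm{g*B_{Z_t}}$, and it is enough to find a
  coupling with $\PP(\eta\zeta\leq Z_t\leq\zeta)\geq\eta$.

  Assume first that $\zeta\geq4R_0s(0)$. Let $k=\zeta/(2R_0)$, and
  start from an independent pair at time $t_0=T(k)\leq t$. We apply
  lemma \ref{lem:coupling} on the event of lemma \ref{lem:spread},
  with $d=k/(2R_0)$, $D=R_0k$, $M=R_0^2$ and $n=\theta k$, where
  $\theta\leq1/R_0$. By \eqref{eq:EI}, the part of this event on which
  $C_MD\,\cI_n>d/2$ has probability at most
  $16C_MR_0^2\,\omega(\theta)$. We fix $\theta$ so that this is at
  most $\eta_0/2$. Then $Z$ remains in $[\zeta/(4R_0^2),\zeta]$ with
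  probability at least
  \begin{equation*}
    \frac{\eta_0}{2}\big(e^{-d/(2n)}-e^{-d/n}\big),
  \end{equation*}
  and $d/n=1/(2R_0\theta)$ does not depend on $\zeta$.

  For the remaining bounded range of $\zeta$ it is enough to keep $Z$
  equal to $1$ with positive probability. Equation \eqref{eq:smol}
  shows that $c_j(t)>0$ for $t>0$ whenever $j$ is a sum of sizes which
  are present initially. By \eqref{eq:aperiodic}, an independent pair
  at time $t_0=1$ has $Z_1=1$ with positive probability. Apply lemma
  \ref{lem:coupling} with $d=D=M=1$ and let $n\to0$. Since
  $\cI_n/n=\cI_1$ for $n\leq1$, the conditional probability that $Z$
  stays equal to $1$ is at least $e^{-C\cI_1}$. This is almost surely
  positive by \eqref{eq:EI}.
\end{proof}

\section{Asymptotic regularity in $\ell^1$}
\label{sec:L1}

\subsection{Comparison of $p$ with $p*p$}

\begin{dfn}[Filter]
  For $n\in\NN$ and $H>0$, an \emph{$(n,H)$-filter} is a real sequence
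  $h$ supported in $[0,n]$ such that $\norm{h}\leq2$ and
  $\sum_{z\geq0}z\abs{h_{z+1}-h_z}\leq H$.
\end{dfn}

For example, $\delta_0-U_n$ is an $(n,1)$-filter. For a filter $h$ set
$h^{i,l}_z:=(K(i,l)-K(i,l+z))h_z$. Then
\begin{equation}
  \label{eq:commutator}
  h*\cA g-\cA(h*g)=\sum_{i,l}c_i\,g_l\,\tau_l(\tau_i-1)h^{i,l}.
\end{equation}
Note that $h^{i,l}_z=0$ for $z\leq0$. For $l\geq n$ and $z\geq0$,
condition \eqref{eq:H1} gives
\begin{equation}
  \label{eq:hil}
  \abs{h^{i,l}_{z+1}-h^{i,l}_z}
  \leq C\,\frac{K(i,l)}{l}\big(\abs{h_{z+1}}+z\abs{h_{z+1}-h_z}\big),
\end{equation}
and also $\norm{h^{i,l}}\leq CK(i,l)\,n/l$. Using the first bound for
$i\leq n$ and the second for $i>n$, we get
\begin{equation}
  \label{eq:hil-2}
  \norm{(\tau_i-1)h^{i,l}}\leq C_H\,K(i,l)\,\frac{i\wedge n}{l}
  \quad\text{ for } l\geq n .
\end{equation}

In the next lemma it is important that $\Lambda$ depends only on
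$\epsilon$.

\begin{lem}
  \label{lem:key}
  For each $\epsilon\in(0,1)$ there is a power of two $\Lambda\geq2$
  with the following property. For each $H$ there is $A\geq s(0)$ such
  that, for every $(n,H)$-filter $h$ and every $k\geq An$,
  \begin{equation*}
    \sup_{t\geq T(\Lambda k)}\norm{h*p(t)}
    \leq\sup_{t\geq T(k)}\norm{h*p(t)*p(t)}+\epsilon .
  \end{equation*}
\end{lem}

\begin{proof}
  Let $t_0=T(k)$, and call $Q$ the supremum on the right. The sequence
  $\tilde p_j(t):=\PP(X_t=j,\ X_{t_0}\geq n)$ solves the same linear
  equation as $p$. It vanishes for $j<n$, it is bounded by $p$, and
  $\norm{p-\tilde p}\leq\omega(1/A)$. Let $g:=h*\tilde p$. By
  \eqref{eq:commutator}, \eqref{eq:hil-2} and lemma \ref{lem:budget},
  \begin{equation*}
    \dot g=\cA g+e,\qquad
    \int_{t_0}^\infty\norm{e}\,dt\leq2C_H\,\omega(1/A).
  \end{equation*}
  We take $A$ so large that this integral is at most $\epsilon/4$, and
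  that $\norm{g-h*p}\leq\epsilon/8$.

  Fix $R\geq1$ with $\omega(1/R)\leq\epsilon/64$. Let $k'=2^lk$ with
  $l\geq0$, and consider $t\in[T(k'),T(2k')]$. Put $I=[k'/R,3Rk']$,
  $q=\mathbf 1_Ip$ and $g_I=\mathbf 1_Ig$. Since $n\leq k'$,
  \begin{equation}
    \label{eq:outside}
    \norm{p-q}\leq\epsilon/64,\qquad\norm{g-g_I}\leq\epsilon/32 .
  \end{equation}
  By \eqref{eq:kappa} we have $K(i,j)c_i\geq\gamma q_i$ for $j\in I$,
  where $\gamma=b_{3R}\,\kappa(k')$. So
  \begin{equation*}
    \cA g=\cA'g+\gamma\big(q*g_I-\norm{q}g_I\big),
  \end{equation*}
  where $\cA'$ is again the forward operator of a process with
  nonnegative rates and positive jumps. In particular
  $\sum_{j\leq J}\operatorname{sgn}(g_j)(\cA'g)_j\leq0$ for each $J$.
  Letting $J\to\infty$ we obtain, in integrated form,
  \begin{equation*}
    \frac{d}{dt}\norm{g}
    \leq\gamma\big(\norm{q*g_I}-\norm{q}\norm{g_I}\big)+\norm{e}.
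  \end{equation*}
  The bracket is never positive. By \eqref{eq:outside} and
  $\norm{g}\leq2$, it is also at most
  \begin{equation*}
    \norm{p*g}-\norm{g}+\epsilon/8\leq Q-\norm{g}+\epsilon/4 .
  \end{equation*}

  Suppose that $\norm{g}\geq Q+\epsilon/2$ on all of
  $[T(k),T(2^mk)]$. Lemma \ref{lem:clock} then gives
  $0\leq3-mb\epsilon/4$, with $b$ depending only on $R$. This fails
  for some $m$ which depends only on $\epsilon$, and we take
  $\Lambda=2^m$. Thus $\norm{g}\leq Q+\epsilon/2$ at some time before
  $T(\Lambda k)$. From that time on $\norm{g}\leq Q+3\epsilon/4$, and
  so $\norm{h*p}\leq Q+\epsilon$.
\end{proof}

\subsection{One scale}

\begin{lem}
  \label{lem:octave}
  As $A\to\infty$,
  \begin{equation*}
    \sup\big\{\norm{(U_n-U_{2n})*p(t)}:\ n\in\NN,\ s(t)\geq An\big\}\to0 .
  \end{equation*}
\end{lem}

\begin{proof}
  Fix $\theta\in(0,1)$ and let $\zeta_n=\max\{1,\theta n\}$. Let
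  $\mathcal H_m(n)$ be the set of sequences
  \begin{equation*}
    h=(U_n-U_{2n})*B_{z_1}*\dots*B_{z_m},
    \qquad z_1,\dots,z_m\in\NN\cap[\eta\zeta_n,\zeta_n].
  \end{equation*}
  They have total variation at most $3/n$, so they are
  $((m+2)n,3(m+2))$-filters. Define
  \begin{equation*}
    N_m:=\lim_{A\to\infty}\sup\big\{\norm{h*p(t)}:\
    n\in\NN,\ h\in\mathcal H_m(n),\ s(t)\geq An\big\}.
  \end{equation*}
  Lemma \ref{lem:key}, together with \eqref{eq:bernoulli} for
  $g=h*p(t)$, gives
  \begin{equation*}
    N_m\leq(1-\eta)N_m+\eta N_{m+1}+\epsilon
    \quad\text{ for all }\epsilon>0.
  \end{equation*}
  Hence $N_0\leq N_m$ for all $m$. Our aim is $N_0=0$, so it remains
  to bound $\norm{h}$ for large $m$.

  Take $m=r^2$. The interval $[1,\zeta_n]$ has length at most
  $\theta n$, so there are $r$ of the $z_i$ which differ from each
  other by at most $\theta n/r$. Let $z$ be one of them. Deleting the
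  other $m-r$ factors can only increase the norm of $h$. Recall that
  $U_n-U_{2n}=\frac12(1-\tau_n)U_n$. By \eqref{eq:Un}, replacing the
  $r$ factors by $B_z$ changes the norm by at most $\theta$. Let
  $l=\lfloor n/z\rfloor\leq1/(\eta\theta)$. Since
  $0\leq n-lz\leq z-1\leq\theta n$, replacing $\tau_n$ by $\tau_{lz}$
  changes the norm by at most $\theta$ again. Finally,
  \begin{equation*}
    \tfrac12\norm{(1-\tau_{lz})B_z^{*r}}
    \leq\tfrac l2\norm{(1-\tau_z)B_z^{*r}}
    =l\,2^{-r}\binom{r}{\lfloor r/2\rfloor}\leq\frac{l}{\sqrt r}.
  \end{equation*}
  Therefore $N_0\leq2\theta+1/(\eta\theta\sqrt r)$. We let
  $r\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{All scales}

\begin{proof}[Proof of theorem \ref{thm:L1}]
  Let $0<\epsilon\leq1/5$, and take $\Lambda$ from lemma \ref{lem:key}
  with $\epsilon^2$ in place of $\epsilon$. Let $\Gamma\geq\Lambda$ be
  a power of two with $2/\Gamma\leq\epsilon^2$. We choose $A$ so large
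  that lemma \ref{lem:key} applies with $H=1$ and that, by lemma
  \ref{lem:octave},
  \begin{equation}
    \label{eq:few-scales}
    \norm{(U_n-U_{2^ln})*p(t)}\leq\epsilon^2
    \quad\text{ when } 1\leq2^l\leq\Gamma\text{ and } s(t)\geq An .
  \end{equation}
  Write $E(t,n):=\norm{p(t)-U_n*p(t)}$. We claim that for
  $n=1,\Lambda,\Lambda^2,\dots$
  \begin{equation}
    \label{eq:induction}
    E(t,n)\leq\epsilon\quad\text{ when } s(t)\geq An .
  \end{equation}
  For $n=1$ this is trivial, as $U_1=\delta_0$. Assume it for some
  $n$, and let $h=\delta_0-U_n$. For $s(t)\geq An$ we have
  $E(t,\Gamma n)\leq2\epsilon$ by \eqref{eq:few-scales}. The identity
  \begin{equation*}
    h*p*p=(h*p)*(p-U_{\Gamma n}*p)+h*U_{\Gamma n}*p*p
  \end{equation*}
  and \eqref{eq:Un} then give
  $\norm{h*p*p}\leq2\epsilon^2+2/\Gamma\leq3\epsilon^2$. By lemma
  \ref{lem:key}, $E(t,n)\leq4\epsilon^2$ for $s(t)\geq A\Lambda n$.
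  Using \eqref{eq:few-scales} again,
  $E(t,\Lambda n)\leq5\epsilon^2\leq\epsilon$ at these times. This
  proves the claim.

  For large $t$, apply \eqref{eq:induction} to the largest admissible
  $n$, which exceeds $s(t)/(A\Lambda)$. With \eqref{eq:Un} we get
  \begin{equation*}
    \norm{\tau_zp(t)-p(t)}\leq2\epsilon+2A\Lambda\abs{z}/s(t),
  \end{equation*}
  and \eqref{eq:L1} follows. The last assertion of the theorem is
  lemma \ref{lem:typical}.
\end{proof}

\section{A pointwise upper bound}
\label{sec:upper}

In this section and the next we assume the hypotheses of theorem
\ref{thm:pointwise}. We place the initial time at $t=1$, which does
not affect the statement, and we write
\begin{equation*}
  \alpha:=\frac1{1-\lambda},\qquad s=s(t):=t^\alpha,
  \qquad\text{so that } s^{\lambda-1}=1/t .
\end{equation*}
As $K(i,j)/i$ is bounded in $i$, each $c_j$ is of class
$\mathcal C^1$. Let $\psi(x):=e^x-1-x$. The appendix shows that there
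are $A_0\geq1$ and $\epsilon_0>0$ such that, for all $t\geq1$, $n>0$,
$x>0$ and $r\geq A_0s$,
\begin{gather}
  \label{eq:small}
  \sum_{j\leq n}p_j\leq\frac{Cn^{1-\lambda}}{t},
  \qquad
  \sum_{j\leq n}j^\mu p_j\leq\frac{Cn^{1-\nu}}{t},
  \\
  \label{eq:large}
  \sum_j\psi(j/r)\,c_j\leq\frac{Cs}{r^2},
  \qquad
  \sum_{j\geq xs}p_j\leq Ce^{-4\epsilon_0x}.
\end{gather}
A \emph{subsolution} is a family of locally absolutely continuous
functions $0\leq v_j\leq c_j$ such that, for almost all $t$,
\begin{equation}
  \label{eq:sub}
  \dot v_j\leq\frac12\sum_{i<j}K(i,j-i)\,v_iv_{j-i}
  -v_j\sum_iK(i,j)\,c_i .
\end{equation}
We fix an exponent $\beta$ with $\max\{\mu,0\}<\beta<1$.

\begin{prp}
  \label{prp:decomposition}
  For each $\epsilon>0$ there is $C$ with the following property. For
  all $t\geq1$ and $0<\rho\leq s$ one can write $c(t)=u+v$ with
  $u,v\geq0$ and, for all $j$,
  \begin{equation*}
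    u_j\leq s^{\mu-2}j^{-\mu}e^{C(s/\rho)^\beta},
    \qquad
    \sum_{i\leq j}K(i,j)\,(e^{i/\rho}-1)\,v_i
    \leq\frac\epsilon t\Big(1+\frac j\rho\Big).
  \end{equation*}
\end{prp}

\begin{proof}
  For $t\geq t_0\geq1$ let $\sigma=\log(t/t_0)$, and define
  \begin{equation*}
    w_j:=C_0\,e^{C_1\sigma}s^{\mu-2}j^{-\mu},
    \qquad u:=\min\{c,w\},\qquad v:=(c-w)_+ .
  \end{equation*}
  No constant below depends on $t_0$.

  \paragraph{Step 1: $v$ is a subsolution.}
  For $i<j$ we have
  \begin{equation*}
    K(i,j-i)\,w_{j-i}\leq(1+Ci/j)\,K(i,j)\,w_j .
  \end{equation*}
  This follows from \eqref{eq:H1} if $i\leq j/2$, and from
  \eqref{eq:H2} otherwise. With \eqref{eq:small} it gives
  $(\cA w)_j\leq Cw_jj^{\nu-1}\sum_{i<j}i^\mu p_i\leq Cw_j/t$. We fix
  $C_1>0$ so large that $\dot w\geq\cA w$. Since
  $c_ic_l\leq v_iv_l+w_ic_l+c_iw_l$, subtracting this inequality from
  \eqref{eq:smol} gives \eqref{eq:sub} at the times when $c_j>w_j$. At
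  almost all other times $v_j=\dot v_j=0$, and \eqref{eq:sub} is
  trivial.

  \paragraph{Step 2: The mass of $v$ decays.}
  Averaging \eqref{eq:L1} over $z$, we find $\delta>0$ such that
  $\norm{p-U_n*p}\leq1/4$ for large $t$, with
  $n=\lfloor\delta s\rfloor+1$. As $U_n*p\leq1/n$, we deduce that
  $\sum_j(p_j-C/s)_+\leq1/4$. After increasing $C$ this holds for all
  $t\geq1$. Take $R$ such that the mass outside $[s/R,Rs]$ is always
  at most $1/4$. We fix $C_0$ so large that $jw_j\geq C/s$ on this
  interval. Then $\sum_{s/R\leq i\leq Rs}iu_i\geq1/2$. By
  \eqref{eq:H2}, with $x=j/s$,
  \begin{equation}
    \label{eq:killing}
    t\sum_iK(i,j)\,u_i\geq
    \begin{cases}
      b\,x^\beta&\text{ if } x\leq1,\\
      b\,x^{-\abs{\nu}}&\text{ if } x\geq1.
    \end{cases}
  \end{equation}
  Let $y:=\sum_jjv_j\leq1$. Multiply \eqref{eq:sub} by $j$, sum over
  $j\leq J$ and let $J\to\infty$. In integrated form,
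  \begin{equation*}
    \dot y\leq-\sum_jjv_j\sum_iK(i,j)\,u_i .
  \end{equation*}
  By \eqref{eq:small} and \eqref{eq:large}, at least half of $y$ comes
  from sizes with $by^\alpha\leq x\leq C\log(2/y)$. For these the
  right-hand side of \eqref{eq:killing} is at least
  $by^{\alpha\beta}$. So $t\dot y\leq-by^{1+\alpha\beta}$, and
  \begin{equation}
    \label{eq:y}
    y(t)\leq C(1+\sigma)^{-1/(\alpha\beta)}.
  \end{equation}

  \paragraph{Step 3: $v$ falls behind the typical size.}
  We apply lemma \ref{lem:tail} with
  \begin{equation*}
    r(t):=A\,s(t)\,(\sigma_0+\sigma)^{-1/\beta}.
  \end{equation*}
  We first fix $\sigma_0\geq1$ so large that
  $t\dot r/r\geq\alpha-1/(\beta\sigma_0)\geq\alpha_0$. Since
  $r^{1-\lambda}/t=A^{1/\alpha}(\sigma_0+\sigma)^{-1/(\alpha\beta)}$,
  the hypothesis on the mass follows from \eqref{eq:y} if $A$ is
  large. For large $A$ we also have $r(t_0)\geq A_0s(t_0)$, and by
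  \eqref{eq:large}
  \begin{equation*}
    tr^\lambda\sum_j\psi(j/r)\,v_j\leq C(s/r)^{2-\lambda}\leq\epsilon'
    \quad\text{ at } t=t_0 .
  \end{equation*}
  So $v$ satisfies \eqref{eq:tail-2} for all $t\geq t_0$.

  \paragraph{Step 4: Choice of $t_0$.}
  Given $t$ and $\rho\leq s$, define $\sigma\geq0$ by
  $As(\sigma_0+\sigma)^{-1/\beta}=\rho$. Then
  $\sigma\leq(As/\rho)^\beta$. If $te^{-\sigma}\geq1$ we take this
  number as $t_0$, and the above $u$ and $v$ have the required
  properties. Otherwise $s\leq e^{\alpha\sigma}$, and we can take
  $u=c$ and $v=0$, because $c_j\leq1/j\leq j^{-\mu}$.
\end{proof}

Since $\beta<1$, we can fix $q>0$ with $\beta(q+1)<q$. The next result
contains \eqref{eq:upper}.

\begin{prp}
  \label{prp:upper}
  Let $W(x):=x^3\exp(\epsilon_0x-x^{-q})$. Then
  $s^2\,W(j/s)\,c_j(t)\leq C$ for all $j\in\NN$ and $t\geq1$.
\end{prp}

\begin{proof}
  For $J\in\NN$ let $\Theta(t):=\max_{j\leq J}s^2W(j/s)c_j$. By
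  \eqref{eq:large}, $\Theta(1)$ is bounded independently of $J$. Let
  $j$ be an index where the maximum is attained at time $t$. Put
  $x=j/s$ and
  \begin{equation*}
    D:=xW'(x)/W(x)=3+\epsilon_0x+qx^{-q}.
  \end{equation*}
  For $i\leq j/2$, the maximality of $j$ gives
  $c_{j-i}\leq c_j\exp(2^{q+1}Di/j)$, and \eqref{eq:H1} gives
  $K(i,j-i)\leq K(i,j)e^{2Li/j}$. Let $C_2:=2^{q+1}+2L+1/\epsilon_0$
  and $\rho:=j/(C_2D)\leq s$. Then
  \begin{equation*}
    K(i,j-i)\,c_{j-i}\leq K(i,j)\,c_j\,e^{i/\rho}
    \quad\text{ for } i\leq j/2 .
  \end{equation*}
  Write $c=u+v$ as in proposition \ref{prp:decomposition}, with
  $\epsilon=\alpha/(6+6C_2)$. From \eqref{eq:smol},
  \begin{equation*}
    \dot c_j\leq c_j\sum_{i\leq j/2}K(i,j)\,(e^{i/\rho}-1)\,v_i
    +\sum_{i\leq j/2}K(i,j-i)\,u_i\,c_{j-i}.
  \end{equation*}
  The first term is at most
  $\epsilon(1+C_2D)c_j/t\leq\alpha Dc_j/(6t)$. For the second we use
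  \eqref{eq:H2}, \eqref{eq:large} and $s/\rho\leq C(1+x^{-q-1})$. It
  is at most
  \begin{equation*}
    Cs^{\mu-2}e^{C(s/\rho)^\beta}j^{\nu-1}\sum_{l\geq j/2}p_l
    \leq\frac{C\,x^{\nu-1}}{ts^2}
    \exp\big(Cx^{-\beta(q+1)}-2\epsilon_0x\big)
    \leq\frac{C}{ts^2\,W(x)} .
  \end{equation*}
  Finally,
  $t\,\partial_t\log\big(s^2W(j/s)\big)=\alpha(2-D)\leq-\alpha D/3$.
  Hence $t\dot\Theta\leq-\alpha\Theta/2+C$ for almost all $t$, and
  $\Theta$ is bounded independently of $J$.
\end{proof}

\section{Equicontinuity and positivity}
\label{sec:equi}

\subsection{Rewriting the equation}

Fix $x_0\in(0,1)$ and $\Lambda>1$. Take a large time $\bar t$, let
$S:=s(\bar t)$, and consider
\begin{equation}
  \label{eq:region}
  \bar t/\Lambda\leq t\leq\Lambda\bar t,
  \qquad x_0S/4\leq j\leq4S/x_0 .
\end{equation}
Constants may now depend on $x_0$ and $\Lambda$, but not on $\bar t$.
For $0<\delta<x_0/8$ we separate the partners of size at most
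$\delta S$, and write \eqref{eq:smol} as
\begin{equation}
  \label{eq:split}
  \dot c_j=(\cA_\delta c)_j+G^\delta_j-\ell_jc_j ,
\end{equation}
where
\begin{gather*}
  (\cA_\delta g)_j:=\sum_{i\leq\delta S}
  c_i\big(K(i,j-i)\,g_{j-i}-K(i,j)\,g_j\big),
  \\
  G^\delta_j:=\frac12\sum_{\delta S<i<j-\delta S}K(i,j-i)\,c_ic_{j-i},
  \qquad
  \ell_j:=\sum_{i>\delta S}K(i,j)\,c_i .
\end{gather*}
By proposition \ref{prp:upper}, \eqref{eq:small} and \eqref{eq:H2}, in
the region \eqref{eq:region} we have
\begin{equation}
  \label{eq:local}
  c_j\leq\frac C{S^2},
  \qquad
  \sum_{i\leq\delta S}\frac iS\,K(i,j)\,c_i\leq\frac{C\delta^{1-\nu}}{\bar t},
  \qquad
  \ell_j\leq\frac{C_\delta}{\bar t}.
\end{equation}

\subsection{Equicontinuity}

\begin{proof}[Proof of \eqref{eq:equi}]
  Let $0<\theta<\delta/2$, $n=\lceil\theta S\rceil$, $h=\delta_0-U_n$
  and $d=h*c$. We consider $t\in[\bar t/\Lambda,\bar t]$ and
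  $j\in[x_0S/2,2S/x_0]$. Convolving \eqref{eq:split} with $h$ gives
  $\dot d=\cA_\delta d-\ell d+e$, where
  \begin{equation*}
    e=\big(h*\cA_\delta c-\cA_\delta(h*c)\big)+h*G^\delta
    +\big(\ell\,(h*c)-h*(\ell c)\big).
  \end{equation*}
  The first term is given by \eqref{eq:commutator}, with $g=c$ and the
  sum restricted to $i\leq\delta S$. We write $\tau_i-1$ as a sum of
  $i$ unit differences, apply \eqref{eq:hil} and sum over $l$. By
  \eqref{eq:local}, the result is at most
  $C\delta^{1-\nu}/(\bar tS^2)$.

  In the second term all the concentrations involved are at most
  $C_\delta S^{-2}$. Write $K(i,l)c_l=(K(i,l)/l)\,p_l$ and use
  \eqref{eq:H1}. For $0\leq z<n$ we obtain
  \begin{equation*}
    \abs{G^\delta_j-G^\delta_{j-z}}
    \leq C_\delta S^{\lambda-3}\big(\norm{\tau_zp-p}+\theta\big).
  \end{equation*}
  For the third term we use
  $\abs{\ell_j-\ell_{j-z}}\leq C\theta\ell_j$. Altogether,
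  \begin{equation*}
    \bar tS^2\abs{e_j}\leq C\delta^{1-\nu}+C_\delta\,\Omega,
    \qquad
    \Omega:=\theta+\sup_{\bar t/\Lambda\leq t\leq\bar t}\
    \max_{0\leq z\leq\theta S}\norm{\tau_zp(t)-p(t)} .
  \end{equation*}

  Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to
  $1$ on $[x_0,1/x_0]$ and supported in $[x_0/2,2/x_0]$. Put
  $\chi_j=\chi(j/S)$ and $\Theta(t):=\max_j\chi_j\abs{d_j}$. At an
  index where a positive maximum is attained,
  \begin{multline*}
    \chi_j\operatorname{sgn}(d_j)(\cA_\delta d)_j
    \\
    \leq\sum_{i\leq\delta S}c_i\abs{d_{j-i}}
    \big(K(i,j-i)\chi_j-K(i,j)\chi_{j-i}\big)
    \leq\frac{C\delta^{1-\nu}}{\bar tS^2},
  \end{multline*}
  by \eqref{eq:H1} and \eqref{eq:local}. Integrating in time,
  \begin{equation*}
    S^2\Theta(\bar t)\leq S^2\Theta(\bar t/\Lambda)
    +C\delta^{1-\nu}+C_\delta\,\Omega .
  \end{equation*}
  By proposition \ref{prp:upper}, the first term on the right is at
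  most $C'\Lambda^{2\alpha}\exp(-\epsilon_0x_0\Lambda^\alpha/4)$, with
  $C'$ independent of $\Lambda$. Given $\epsilon>0$, we choose in turn
  $\Lambda$ large, $\delta$ small and $\theta$ small, using theorem
  \ref{thm:L1} for the last choice. Then
  $S^2\Theta(\bar t)\leq\epsilon$ for all large $\bar t$. Since
  $c=d+U_n*c$, estimates \eqref{eq:Un} and \eqref{eq:local} give
  \begin{equation*}
    S^2\abs{c_j(\bar t)-c_l(\bar t)}
    \leq2\epsilon+C\,\frac{\abs{j-l}}{\theta S}
    \quad\text{ for } j,l\in[x_0S,S/x_0].
  \end{equation*}
  This proves \eqref{eq:equi} on compact subsets of $(0,\infty)$, and
  \eqref{eq:upper} takes care of large $x$.
\end{proof}

\subsection{Positivity}

\begin{lem}
  \label{lem:spreading}
  For $0<\epsilon<x_0/8$ there is $b>0$ such that, for large $\bar t$,
  for $\bar t/\Lambda\leq t_1<t_2\leq\Lambda\bar t$ and for
  $j\in[x_0S,S/x_0]$,
  \begin{equation*}
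    c_j(t_2)\geq b\min_{\abs{l-j}\leq\epsilon S}c_l(t_1)
    +b\int_{t_1}^{t_2}\min_{\abs{l-j}\leq\epsilon S}G^\epsilon_l\,dt .
  \end{equation*}
\end{lem}

\begin{proof}
  Let $\chi_l:=(1-\abs{l-j}/(\epsilon S))_+$ and
  $\gamma(t):=(t-t_1)/(2\Lambda\bar t)\leq1/2$. By \eqref{eq:H1} and
  \eqref{eq:local} we can fix $\delta\leq\epsilon$ so small that
  $\abs{(\cA_\delta(\chi-\gamma))_l}\leq\dot\gamma$ for
  $\abs{l-j}\leq\epsilon S$. With the minima taken over these $l$, let
  $a$ solve
  \begin{equation*}
    \dot a=-\frac{C_\delta}{\bar t}\,a+\min_lG^\epsilon_l,
    \qquad a(t_1)=\min_lc_l(t_1),
  \end{equation*}
  and put $g_l:=a\,(\chi_l-\gamma)$. Then $g\leq c$ at time $t_1$.
  Since $G^\epsilon\leq G^\delta$, wherever $g_l>0$ we have
  \begin{equation*}
    \dot g_l\leq(\cA_\delta g)_l+G^\delta_l-\ell_lg_l .
  \end{equation*}
  It follows by induction on $l$ that $g_l\leq c_l$ on $[t_1,t_2]$.
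  Indeed, if this holds for all smaller indices, then \eqref{eq:split}
  shows that $g_l-c_l$ is nonincreasing whenever it is positive. In
  particular $c_j(t_2)\geq a(t_2)/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
  By \eqref{eq:typical} and \eqref{eq:equi} there are $R,\eta>0$ such
  that, for each large $t$, we have $f(t,\cdot)\geq\eta$ on some
  interval of length $2\eta$ contained in $[1/R,R]$. Take any sequence
  $\bar t_n\to\infty$, and let $S_n=s(\bar t_n)$. Along a subsequence,
  $f(\bar t_n,\cdot)\geq\eta$ on a fixed open interval
  $J_0\subset[1/R,R]$ of length $\eta$.

  Call an open set $J\subset(0,\infty)$ \emph{filled} if the following
  holds: for each compact subset of $(1,\infty)\times J$, the numbers
  $S_n^2c_j(t)$ with $(t/\bar t_n,j/S_n)$ in that subset have a
  positive lower bound for large $n$. The first term in lemma
  \ref{lem:spreading} shows that $J_0$ is filled. Suppose that two
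  intervals $J$ and $J'$ are filled. On each compact subset of
  $(1,\infty)\times(J+J')$ we then have
  $G^\epsilon_j\geq bS_n^{\lambda-3}=b/(\bar t_nS_n^2)$, if $\epsilon$
  is small. By the second term in the lemma, $J+J'$ is filled.

  Hence all the intervals $mJ_0$ with $m\in\NN$ are filled, and so is
  their union. This union contains $(R_*,\infty)$, where $R_*$ depends
  only on $R$ and $\eta$. If \eqref{eq:lower} failed along a sequence
  $t_n\to\infty$, we would get a contradiction by taking
  $\bar t_n=t_n/\Lambda$, with $\Lambda>1$ and
  $x_0\Lambda^\alpha>R_*$. This completes the proof of theorem
  \ref{thm:pointwise}.
\end{proof}

\section{From weak to strong scaling}
\label{sec:strong}

\begin{proof}[Proof of theorem \ref{thm:weak-strong}]
  By \eqref{eq:weak}, $s(t)$ is a typical size. Take any sequence
  $t_n\to\infty$. The probability densities
  $x\mapsto s(t_n)\,p_{\lceil xs(t_n)\rceil}(t_n)$ are tight, and by
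  theorem \ref{thm:L1} they are equicontinuous in $L^1$ under
  translations. By the Kolmogorov--Riesz theorem they are relatively
  compact in $L^1$. They converge weakly to $\pi$, so $\pi$ has a
  density and \eqref{eq:L1-conv} holds.

  Under \eqref{eq:H2}, $s(t)$ is comparable to $t^{1/(1-\lambda)}$. So
  with \eqref{eq:exp} the conclusions of theorem \ref{thm:pointwise}
  hold for the function $f$ defined by this $s$. By the
  Arzel\`a--Ascoli argument, a subsequence of $f(t_n,\cdot)$ converges
  uniformly on each $[x_0,\infty)$ to a continuous and strictly
  positive function. By \eqref{eq:L1-conv} the limit is $\Phi$, which
  proves \eqref{eq:unif-conv}.
\end{proof}

For the corollary we need the following consequence of
\cite[Theorem 1.1]{CT21}. It concerns the continuous version of
\eqref{eq:smol}, with the kernel $2+\epsilon V$.

\begin{thm}[Ca\~nizo and Throm]
  \label{thm:CT}
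  For small $\epsilon$ there is a unique self-similar profile $\Phi$
  of unit mass. Let $\mathcal F$ be a set of nonnegative initial data
  $\phi_0$ with $\int x\phi_0=1$ and $\int(1+x)^2\phi_0\leq6$, which
  is bounded in $L^2$ and has a uniformly bounded exponential moment.
  Then the corresponding solutions satisfy
  $(1+t)^2\phi(t,(1+t)\,\cdot)\to\Phi$ in $L^1((1+x)^2dx)$ as
  $t\to\infty$, uniformly over $\mathcal F$.
\end{thm}

\begin{proof}[Proof of corollary \ref{cor:perturbation}]
  The kernel satisfies \eqref{eq:H1}, and \eqref{eq:H2} with
  $\mu=\nu=0$. We may assume that $\epsilon\leq1/10$. The number
  $N:=\sum_jc_j$ satisfies $\dot N\leq-N^2$, so $N\leq1/t$. Also,
  $\frac{d}{dt}\sum_jj^2c_j\leq2+\epsilon$.

  We first control the small sizes. The number $N_n:=\sum_{j>n}c_j$
  satisfies $\dot N_n\geq-(1+\epsilon/2)N_n^2$, and
  $N_n(Cn)\geq b/n$ for large $n$ by \eqref{eq:typical}. Hence there
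  is $\delta>0$ such that $N_{\delta t}(t)\geq0.9/t$ for large $t$.
  Write $c=c'+c''$, where $c'$ is the part with $j\leq\delta t$. Then
  $\norm{c'}\leq0.1/t$, and $\norm{c''}_2^2\leq Ct^{-3}$ by
  \eqref{eq:upper}. Young's inequality gives
  $\norm{c*c}_2\leq\norm{c'}\norm{c}_2+2N\norm{c''}_2$. Therefore
  $E:=\norm{c}_2^2$ satisfies
  \begin{equation*}
    t\dot E\leq(2+\epsilon)\,t\norm{c}_2\norm{c*c}_2-4tNE
    \leq-3.3\,E+Ct^{-3},
  \end{equation*}
  and so $E\leq Ct^{-3}$.

  Take $t_n\to\infty$, and let
  $F_n(t,x):=t_n^2\,c_{\lceil xt_n\rceil}(tt_n)$. For each $t>0$ the
  sequence $F_n(t,\cdot)$ is relatively compact in $L^1((1+x)^2dx)$,
  by theorem \ref{thm:pointwise} and the bound on $E$. Moreover
  $\norm{\partial_tF_n}_{L^1}\leq C/t^2$. So a subsequence converges
  in $L^1((1+x)^2dx)$, locally uniformly in $t>0$. As the kernel is
  bounded and continuous, the limit $F$ solves the continuous
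  equation.

  For each $\theta>0$, the function
  $\phi_\theta(t,x):=\theta^2F(\theta(1+t),\theta x)$ is also a
  solution. By the bounds above and \eqref{eq:large}, the initial data
  $\phi_\theta(0,\cdot)$ form a set to which theorem \ref{thm:CT}
  applies. When $1+t=1/\theta$ we have
  $(1+t)^2\phi_\theta(t,(1+t)x)=F(1,x)$. Letting $\theta\to0$ we find
  that $F(1,\cdot)=\Phi$. Thus \eqref{eq:weak} holds with $s(t)=t$,
  and theorem \ref{thm:weak-strong} gives the result.
\end{proof}

\section{Appendix: moment estimates}
\label{sec:appendix}

Here we assume \eqref{eq:H2} and keep the conventions of section
\ref{sec:upper}: the initial time is $1$, and $s=t^\alpha$. Estimates
of this kind are familiar from the study of self-similar solutions
\cite{FL05,EM06}. We prove them because we need the whole range of
exponents in \eqref{eq:H2}, and a version for subsolutions. The proofs
do not use theorems \ref{thm:L1} and \ref{thm:pointwise}.

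\subsection{Small sizes and the typical size}

\begin{lem}
  Every solution satisfies \eqref{eq:small}.
\end{lem}

\begin{proof}
  We may assume that $n\geq1$. Let $a=(1-\lambda)/2$,
  $\varphi(x)=(1-(x/n)^a)_+$ and $\Psi=\sum_j\varphi(j)p_j$. Let
  $\Psi_l$ be the part of this sum with $j$ in
  $I_l:=(2^{-l-1}n,2^{-l}n]$. For $i,j\in I_l$ we have
  \begin{equation*}
    K(i,j)\,c_i\geq b\,(2^{-l}n)^{\lambda-1}\varphi(i)\,p_i,
    \qquad
    \varphi(j)-\varphi(i+j)\geq b\,2^{-la}\varphi(j).
  \end{equation*}
  We keep only these pairs in the equation for $\Psi$. By the
  Cauchy--Schwarz inequality,
  \begin{equation*}
    -\dot\Psi\geq b\,n^{\lambda-1}\sum_{l\geq0}2^{la}\Psi_l^2
    \geq b\,n^{\lambda-1}\Psi^2 .
  \end{equation*}
  Since $\Psi(1)\leq1$, we get $\Psi\leq Cn^{1-\lambda}/t$. Replacing
  $n$ by $2n$ gives the first estimate in \eqref{eq:small}. The second
  follows by summing over dyadic intervals, as
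  $\mu+1-\lambda=1-\nu>0$.
\end{proof}

\begin{lem}
  \label{lem:typical}
  The function $s=t^\alpha$ is a typical size of every solution.
\end{lem}

\begin{proof}
  By \eqref{eq:small} the mass below $s/R$ is at most
  $CR^{\lambda-1}$. For large sizes, call $l\leq m$ the sizes of two
  merging clusters. By \eqref{eq:H2},
  \begin{equation*}
    \frac{d}{dt}\EE(1\wedge X_t/n)
    \leq\frac Cn\sum_m\sum_{l\leq m\wedge n}
    p_l\,p_m\,l^\mu m^{\nu-1}(m\wedge n).
  \end{equation*}
  Assume that $s\leq n$. For the terms with $l\leq s$ we sum in $l$
  with \eqref{eq:small}, and use that
  \begin{equation*}
    (m\wedge s)^{1-\nu}m^{\nu-1}(m\wedge n)
    \leq\max\{s,\,s^{1-\nu}n^\nu\}.
  \end{equation*}
  For those with $l>s$ we use that
  $l^\mu m^{\nu-1}(m\wedge n)\leq\max\{s^\lambda,s^\mu n^\nu,n^\lambda\}$.
  So the derivative is at most $C(s/n)^\gamma/t$, where
  $\gamma=\min\{1,1-\nu,1-\lambda\}$. Integrating, and taking
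  $n=Rs(t)$,
  \begin{equation*}
    \PP(X_t\geq Rs)\leq\EE\big(1\wedge X_1/(Rs)\big)+CR^{-\gamma}.
  \end{equation*}
  The right-hand side tends to $0$ as $R\to\infty$, uniformly in $t$.
\end{proof}

\subsection{Exponential tails of subsolutions}

Fix $\alpha_0$ with $1/(2-\lambda)<\alpha_0<\alpha$, and recall that
$\psi(x)=e^x-1-x$.

\begin{lem}
  \label{lem:tail}
  For each $\epsilon>0$ there is $\epsilon'>0$ with the following
  property. Let $v$ be a subsolution on $[t_0,\infty)$, $t_0\geq1$,
  and let $r>0$ be a $\mathcal C^1$ function with
  $t\dot r\geq\alpha_0r$. Assume that
  $\sum_jjv_j\leq\epsilon'r^{1-\lambda}/t$ for all $t\geq t_0$, and
  that
  \begin{equation}
    \label{eq:tail-1}
    t\,r^\lambda\sum_j\psi(j/r)\,v_j\leq\epsilon'
  \end{equation}
  at $t=t_0$. Then for all $t\geq t_0$ we have \eqref{eq:tail-1}, and
  also
  \begin{equation}
    \label{eq:tail-2}
    \sum_{i\leq j}K(i,j)\,(e^{i/r}-1)\,v_i
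    \leq\frac\epsilon t\Big(1+\frac jr\Big)
    \quad\text{ for all } j.
  \end{equation}
\end{lem}

\begin{proof}
  We may assume that $\epsilon\leq\alpha_0$ and
  $6\epsilon\leq(2-\lambda)\alpha_0-1$. Fix $J$ and set, with sums
  over $j\leq J$,
  \begin{equation*}
    Z:=\sum\psi(j/r)v_j,\quad
    H:=\sum(e^{j/r}-1)v_j,\quad
    G:=\sum\frac jr(e^{j/r}-1)v_j .
  \end{equation*}
  Comparing power series shows that $G\geq2Z$. Let $Y:=tr^\lambda Z$,
  and consider a time at which $Y\leq2\epsilon'$. At such a time
  $tr^\lambda H\leq3\epsilon'$.

  Let us check \eqref{eq:tail-2} for $j\leq J$. Put $x=j/r$ and take
  $\delta\in(0,1)$. By \eqref{eq:H2} and \eqref{eq:small}, the terms
  with $i\leq\delta r$ add up to at most
  \begin{equation*}
    \frac Ct\,x^\nu(x\wedge\delta)^{1-\nu}
    \leq\frac Ct\,(\delta+\delta^{1-\nu})(1+x).
  \end{equation*}
  For $\delta r<i\leq j$ we have $K(i,j)\leq C_\delta r^\lambda(1+x)$,
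  so these terms add up to at most $3C_\delta\epsilon'(1+x)/t$. We
  obtain \eqref{eq:tail-2} by choosing first $\delta$ and then
  $\epsilon'$.

  Now $\psi(x+y)-\psi(x)-\psi(y)=(e^x-1)(e^y-1)$. So \eqref{eq:sub}
  and $v\leq c$ give
  \begin{equation*}
    \dot Z+\frac{\dot r}{r}G
    \leq\sum_{j\leq J}(e^{j/r}-1)v_j\sum_{i\leq j}K(i,j)(e^{i/r}-1)v_i
    \leq\frac\epsilon t(H+G).
  \end{equation*}
  Therefore
  \begin{equation*}
    t\dot Y\leq\Big(1+2\epsilon-(2-\lambda)\frac{t\dot r}{r}\Big)Y
    +3\epsilon\epsilon'\leq-4\epsilon Y+3\epsilon\epsilon' .
  \end{equation*}
  This is negative when $\epsilon'\leq Y\leq2\epsilon'$, so $Y$ never
  exceeds $\epsilon'$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}
  If \eqref{eq:exp} holds, then the solution satisfies
  \eqref{eq:large}.
\end{lem}

\begin{proof}
  Note that $\psi(\theta x)\leq\theta^2\psi(x)$ for $0<\theta\leq1$.
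  Hence $\sum_j\psi(j/A_0)c_j(1)=O(A_0^{-2})$ as $A_0\to\infty$, and
  for large $A_0$ lemma \ref{lem:tail} applies with $v=c$, $t_0=1$ and
  $r=A_0s$. As $ts^\lambda=s$, it gives
  $\sum_j\psi(j/(A_0s))c_j\leq C/s$. The same inequality for $\psi$
  yields the first estimate in \eqref{eq:large}. The second follows,
  with $\epsilon_0=1/(8A_0)$, from $y\leq Ce^{-y/2}\psi(y)$ for
  $y\geq1$.
\end{proof}

\end{document}
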